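\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\NN}{\mathbb N}
\newcommand{\bigo}{\mathcal O}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lb}{\operatorname{lb}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\demph}[1]{\textbf{#1}}

\title{Optimal time bounds\\on metric spaces and Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

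\begin{document}
\maketitle

\begin{abstract}
We determine how the running time of the metric of a represented space is related to metric entropy.
Schr\"oder and Steinberg proved that if the metric is computable in time $T$, then the points with names of length $l$ have entropy $\bigo(T(l,n+2)^2)$ at precision $2^{-n}$.
We improve this to $2T(l,n+1)$.
For machines that write each oracle query from scratch we obtain a bound that is sublinear for short names.
Both bounds are optimal up to a constant factor, for every positive length.

We then prove the converse for all separable metric spaces.
Apart from topological conditions and a bound on diameters, the linear entropy bound is the only restriction on which points can have names of which length.
For every infinite dimensional separable Banach space, with or without a Schauder basis, one representation attains the bound for all lengths at once, up to a constant factor and a constant shift in precision.
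Finally, we answer a question of Schr\"oder and Steinberg about computable uniformly dense sequences in the negative.
\end{abstract}

\tableofcontents

\section{Introduction}

A digital computer accesses a point of a continuous space through an encoding, called a name.
In the framework of Kawamura and Cook \cite{KC} names are string functions, presented to a Turing machine as oracles.
The machine is granted time $T(l,n)$, depending on the length $l$ of the names and on the required precision $2^{-n}$.
Complexity thus depends on the representation, and it is natural to ask what the best representation of a given space can achieve.

The quantity that governs the answer is metric entropy \cite{KT}.
For names that are infinite binary sequences, read from left to right, the connection is well understood.
Following Weihrauch \cite{Wei}, Kawamura, Steinberg and Ziegler \cite{KSZ} related the entropy of a compact space polynomially to relativized complexity.
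Kawamura, Lim, Selivanova and Ziegler \cite{KLSZ} constructed representations of compact spaces whose modulus of continuity is linear in the entropy; see also \cite{LZ}.

For string functions the situation is less clear.
In time $t$ a machine can choose among exponentially many positions of a name, and the spaces of interest are usually not compact.
Steinberg \cite[Theorem 5.8]{Ste} treated exponential running times on compact spaces.
The best general estimate known to us is the main theorem of Schr\"oder and Steinberg \cite[Section 3.2]{SS}.
If the metric is computable in time $T$, then the set $\xi(K_l)$ of points with a name of length at most $l$ satisfies
\[ \ent(\xi(K_l))(n)\in\bigo\big(T(l,n+2)^2\big). \]
They ask whether the square can be removed.
They also construct representations intended to approach the bound, for compact spaces and for Banach spaces with a Schauder basis.
They leave general separable metric spaces open.

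This paper finds the optimal bound and proves its converse in that generality.

\subsection{The content of this paper}

Section~\ref{sec:rep} fixes the model.
At the level of constant factors it matters whether the query tape is \emph{persistent} or is \emph{erased} by each query.
We treat both conventions.

Section~\ref{sec:ent} contains the main theorem, Theorem~\ref{thm:main}.
Under either convention,
\[ \ent(\xi(K_l))(n)\le 2T(l,n+1). \]
For an erasing tape the bound improves by an explicit factor depending on $l$.
For names of bounded length it becomes $\bigo(T/\lb T)$.
Theorem~\ref{thm:opt} shows that both bounds are attained.

Section~\ref{sec:con} proves the converse.
Prescribe, for every length $l$, the set $A_l$ of points that are to have names of that length.
Theorem~\ref{thm:char} says exactly when an admissible, complete representation has these sets and renders the metric computable in time $\bigo(T(l,n+c))$ for some $c$.
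For an erasing tape this concerns lengths $l(k)\ge k$.
Proposition~\ref{prop:short} shows that with bounded lengths the time is then no longer determined by the entropy.
Theorem~\ref{thm:banach} gives matching upper and lower bounds on Banach spaces and needs no basis.
The section closes with effective versions and with the counterexample asked for in the conclusion of \cite{SS}.

Several ideas are borrowed.
Running the machine on pairs $\langle\varphi,\varphi\rangle$, and putting an oracle for the metric into the names, are taken from \cite{SS}.
The conclusion of that paper also suggests recording only the cells that the machine scans, which is how we remove the square.
The resulting argument is the rectangle argument of communication complexity \cite{Yao}.
Our proof of admissibility adapts an argument on compact-covering maps due to Christensen \cite{Chr} and Michael \cite{Mic}.

\subsection{Notational conventions}

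Let $\Sigma=\{\zero,\one\}$ and let $\varepsilon$ be the empty string.
The Baire space $\B$ is the set of all functions $\Sigma^*\to\Sigma^*$, with the product topology.
We write $\omega$ for the natural numbers in unary and $\NN$ for the natural numbers in binary.
As elements of $\NN$, the string $\varepsilon$ is $0$ and $\one^n$ is $2^n-1$.
Integers $z\le0$ are marked by a leading $\zero$.
The binary logarithm is $\lb$.

We use the pairing of \cite{SS}.
To obtain $\langle a,b\rangle$, append $\one$ to both strings, fill up the shorter one with $\zero$s, and interleave the results.
For string functions set $\langle\varphi,\psi\rangle(a):=\langle\varphi(a),\psi(a)\rangle$.
The prefix-free code of $w=w_1\ldots w_k$ is $\widehat w:=\one w_1\ldots\one w_k\zero$.

The letter $l$, with or without indices, always denotes a non-decreasing function $\omega\to\omega$.
Order, suprema and limits of such functions are pointwise.
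Constants in $\bigo(\cdot)$ do not depend on $l$ or $n$.
Metric spaces are non-empty and vector spaces are real.

\section{Representations}\label{sec:rep}

A \demph{representation} of a set $Y$ is a partial surjection $\xi:\subseteq\B\to Y$.
The elements of $\xi^{-1}(x)$ are the \demph{names} of $x$.
A name of a real number $\alpha$ returns for each $m\in\NN$ an integer $z$ with $|(m+1)\alpha-z|\le1$.

The \demph{length} of $\varphi\in\B$ is $|\varphi|(n):=\max\{|\varphi(a)|:|a|\le n\}$.
The sets
\[ K_l:=\{\varphi\in\B:|\varphi|\le l\} \]
are compact, and every compact subset of $\B$ lies in one of them.
We say that $\xi$ \demph{has length} $l$ if $\xi(K_l)=Y$.

\subsection{Second-order complexity theory}

Machines are deterministic multitape oracle Turing machines.
A query takes one step and replaces the content of a read-only answer tape, which has one head.
It will not matter whether this head is reset.
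The query tape is \demph{persistent} if a query leaves its content and its head unchanged, as in \cite{NS}.
It is \demph{erasing} if every query empties it.
Statements that mention neither convention hold for both.

\begin{definition}
A function of two arguments from represented spaces is \demph{computable in time $T$} if some machine $M$ has the following properties for all $l$ and all names $\varphi,\psi\in K_l$.
The function $M^{\langle\varphi,\psi\rangle}$ is a name of the value, and on inputs of length at most $n$ the machine halts within $T(l,n)$ steps.
Functions of one argument are treated likewise.
\end{definition}

Here $l$ bounds the lengths of the two arguments, as it does in the proofs in \cite{SS}.
A monotone bound $T$ in terms of the length of the pair corresponds to $T(2l+2,n)$.

\begin{definition}
A \demph{time bound} is a function $T(l,n)$ with values in $\omega$ that is non-decreasing in both arguments and satisfies $T(l,n)>n$.
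It is \demph{time-constructible} if some machine, given the oracle $\mathbf 1_l:a\mapsto\one^{l(|a|)}$ and the input $\one^n$, prints $\one^{T(l,n)}$ in $\bigo(T(l,n))$ steps.
A function $S(l,n)$ is \demph{upper semicontinuous} if $l_k\to l$ implies, for each $n$, that $S(l_k,n)\le S(l,n)$ for all large $k$.
\end{definition}

Time-constructibility in the sense of \cite{SS} implies the notion above.

\subsection{Admissibility, completeness and exhaustions}

A representation $\xi$ of a metric space is \demph{admissible} if it is continuous and every continuous representation $\zeta$ of the space factors as $\zeta=\xi\circ F$ with $F$ continuous.
It is \demph{complete} if its domain is closed.
It is a \demph{second-order representation} if all names satisfy $|a|\le|b|\Rightarrow|\varphi(a)|\le|\varphi(b)|$.
Second-order representations are regular in the sense of \cite[Section 4.1]{SS}.

Let $\lambda(k):=1$ if the query tape is persistent, and $\lambda(k):=k$ if it is erasing.
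Set $\Lambda:=\{l:l\ge\lambda\}$.

\begin{definition}
A family $(A_l)_{l\in\Lambda}$ of compact subsets of a metric space $Y$ is an \demph{exhaustion} if the following hold:
\begin{itemize}
\item[(i)] It is \underline{i}ncreasing: $l\le l'$ implies $A_l\subseteq A_{l'}$.
\item[(g)] Its \underline{g}raph is closed: if $l_k\to l$, $x_k\in A_{l_k}$ and $x_k\to x$, then $x\in A_l$.
\item[(s)] It \underline{s}wallows compact sets: every compact subset of $Y$ lies in some $A_l$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:exh}
If $\xi$ is admissible and complete, then $(\xi(K_l))_{l\in\Lambda}$ is an exhaustion.
\end{lemma}

\begin{proof}
Each $\xi(K_l)$ is a continuous image of the compact set $K_l\cap\dom(\xi)$, and (i) is clear.
For (g) choose names $\varphi_k\in K_{l_k}$ of the $x_k$.
They lie in the compact set $K_{\sup_kl_k}$.
Any of their accumulation points lies in $K_l\cap\dom(\xi)$ and is a name of $x$.

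A non-empty compact subset of $Y$ is the image of Cantor space under a continuous map $g$.
Split $\B$ into two clopen copies of itself.
Let $\zeta$ act as $\xi$ on the first, and as $g$ on a copy of Cantor space in the second.
Write $\zeta=\xi\circ F$.
The image of the copy of Cantor space under $F$ is compact and so lies in some $K_l$ with $l\in\Lambda$.
This proves (s).
\end{proof}

\section{Metric entropy}\label{sec:ent}

Let $A$ be a subset of a metric space $(Y,d)$.
Its \demph{metric entropy} $\ent(A)(n)$ is the least $h\in\omega$ such that $A$ is covered by $2^h$ closed balls of $Y$ of radius $2^{-n}$, and $\infty$ if there is none.
Call a set \demph{$2^{-n}$-separated} if its elements have pairwise distance greater than $2^{-n}$.
A $2^{-n}$-separated subset of $A$ has at most $2^{\ent(A)(n+1)}$ elements.
If it is maximal, the closed $2^{-n}$-balls around its elements cover $A$.

\subsection{Metric entropy and complexity}

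With an erasing tape, a query of length $k$ costs $k$ steps and yields at most $l(k)$ symbols of a name.
Moreover, there are few short queries.
The resulting capacity of $t\ge2$ steps is measured by
\[ \kappa(l,t):=t\cdot\min\Big\{1,\ \max_{\lceil\lb t\rceil\le k\le t}\frac{l(k)}k\Big\}. \]
For $t\le1$ set $\kappa(l,t):=t$.

\begin{theorem}[From complexity to metric entropy]\label{thm:main}
Let $\xi$ be any representation of a metric space such that the metric is computable in time $T$.
\begin{enumerate}
\item For all $l$ and $n$ we have $\ent(\xi(K_l))(n)\le2T(l,n+1)$.
More generally, for all $t\in\omega$,
\[ \ent\Big(\bigcup_{l:\,T(l,n+1)\le t}\xi(K_l)\Big)(n)\le2t. \]
\item If the query tape is erasing, then $\ent(\xi(K_l))(n)\le72\,\kappa\big(l,T(l,n+1)\big)$.
\end{enumerate}
\end{theorem}

Before the proof we consider an example.

\begin{example}[Lipschitz functions]
The $1$-Lipschitz functions $[0,1]\to[0,1]$ with the supremum metric have entropy $\Theta(2^n)$ \cite{KT}.
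For any representation that has a length, the quadratic bound shows that the metric needs $\Omega(2^{n/2})$ steps.
Theorem~\ref{thm:main} gives $\Omega(2^n)$, which is attained by Corollary~\ref{cor:compact} below.
With names of bounded length and an erasing tape it gives $\Omega(n2^n)$.
\end{example}

\subsection{Proof of the main theorem}

The \demph{trace} of a halting run is the sequence of symbols under the head of the answer tape, one for each step.
It is a word over three letters: $\zero$, $\one$ and the blank.
Say that an oracle $\chi''$ lies \demph{between} $\chi$ and $\chi'$ if the following holds for every query $a$.
Whenever a cell has the same content, blank or not, under the answers $\chi(a)$ and $\chi'(a)$, it has this content under $\chi''(a)$ too.

\begin{lemma}[Traces]\label{lem:trace}
Fix a machine and an input.
\begin{itemize}
\item[(c)] Traces can be \underline{c}ounted: at most $3^t$ traces belong to runs of at most $t$ steps.
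\item[(b)] If $\chi$ and $\chi'$ produce the same trace, then they and all oracles \underline{b}etween them produce the same trace and the same output.
\end{itemize}
\end{lemma}

\begin{proof}
The first $j$ letters of the trace determine the configuration after $j$ steps, except for the content of the answer tape.
In particular they determine the queries so far, the head positions, the output and whether the machine has halted.
Hence the traces form a prefix-free set, which gives (c).

For (b) suppose that the three runs have seen the same first $j$ letters.
They now scan the same cell of the answers to the same query, or of the initially blank tape.
The first two runs see the same symbol there, so the third does as well.
\end{proof}

\begin{lemma}\label{lem:between}
The oracle $\langle\varphi,\psi\rangle$ lies between $\langle\varphi,\varphi\rangle$ and $\langle\psi,\psi\rangle$.
\end{lemma}

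\begin{proof}
Let $a,b$ be strings such that $\langle a,a\rangle$ and $\langle b,b\rangle$ agree in cell $p\in\{2i-1,2i\}$.
If the cell is blank, then $i>\max\{|a|,|b|\}+1$, so it is blank in $\langle a,b\rangle$.
Otherwise $a\one$ and $b\one$ both have an $i$-th symbol and these symbols coincide.
Cell $p$ of $\langle a,b\rangle$ contains one of the two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ compute the metric, and fix the input $\one^{n+1}$.
Assign to a name $\varphi$ the trace of $M$ with oracle $\langle\varphi,\varphi\rangle$.
Suppose that names $\varphi$ of $x$ and $\psi$ of $y$ are assigned the same trace.
By the two lemmas, $M$ returns the same integer $z$ with the oracles $\langle\varphi,\varphi\rangle$ and $\langle\varphi,\psi\rangle$.
From $d(x,x)=0$ we get $z\le1$, and therefore
\[ d(x,y)\le(z+1)2^{-n-1}\le2^{-n}. \]
So the points belonging to one trace lie in one closed ball of radius $2^{-n}$.
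The names in the sets $K_l$ with $T(l,n+1)\le t$ have at most $3^t\le2^{2t}$ traces altogether.
This proves the first part.

For the second part fix $l$ and let $t:=T(l,n+1)$.
By the first part we may assume $t\ge2$.
We count the traces of names in $K_l$ more carefully.
Call a step \emph{informative} if it scans cell $p$ of the answer to a query $a$, where $l(|a|)\ge1$ and $1\le p\le2l(|a|)+2$, and the pair $(a,p)$ has not been scanned earlier in the run.
At any other step the symbol is determined by $l$ and the trace so far.
So the first step at which two traces differ is informative in both.
Deleting the other steps therefore maps the traces injectively onto a prefix-free set.

Let $Q$ be the set of queries of one run.
Since the tape is erasing, $\sum_{a\in Q}|a|\le t$.
Put $k_0:=\lceil\lb t\rceil$ and $\rho:=\max_{k_0\le k\le t}l(k)/k$, and note that $k_0\le2\sqrt t$.
There are at most $2\sqrt{2t}\le6t/k_0$ strings of length at most $k_0/2$, and $Q$ contains at most $2t/k_0$ longer ones.
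Thus $\#Q\le8t/k_0$.
Splitting $Q$ at length $k_0$ gives
\[ \sum_{a\in Q}l(|a|)\le\frac{8t}{k_0}\,l(k_0)+\rho\sum_{a\in Q}|a|\le9t\rho. \]
A query $a$ accounts for at most $4l(|a|)$ informative steps.
Hence a run has at most $\min\{t,36t\rho\}\le36\kappa(l,t)$ of them.
There are thus at most $3^{\lfloor36\kappa(l,t)\rfloor}$ traces, and the second part follows.
\end{proof}

\subsection{Optimality}

\begin{theorem}[The bounds are attained]\label{thm:opt}
Let $l\ge1$, and let $t:\omega\to\omega$ be non-decreasing with $t(n)\ge n+2$.
There is a compact metric space $Y$ with an admissible, complete second-order representation of length $l$ such that the metric is computable in time $\bigo(t(n))$ and, for all $n$,
\[ \ent(Y)(n)\ge\begin{cases}t(n+1)&\text{if the query tape is persistent,}\\ \kappa(l,t(n+1))&\text{if it is erasing.}\end{cases} \]
The constant in the running time is absolute.
\end{theorem}

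Since $t$ may grow arbitrarily fast, the shift by one in Theorem~\ref{thm:main} cannot be removed either.

\begin{proof}
Let $J(n):=\lceil\lb t(n)\rceil$ and $n_j:=\min\{n:J(n)\ge j\}$.
For block sizes $h_j$ chosen below, let $Y:=\prod_{j\ge1}\Sigma^{h_j}$.
Put $d(x,y):=2^{2-n_j}$ if $j$ is the first block in which $x$ and $y$ differ.
This is an ultrametric that induces the product topology.
Points that differ in block $J(n+1)$ have distance at least $2^{1-n}$, so they lie in different closed $2^{-n}$-balls.
Hence $\ent(Y)(n)\ge h_{J(n+1)}$.

Each point gets exactly one name.
Numbers under a hat are written in binary.
\begin{itemize}
\item For a persistent tape let $h_j:=2^j$.
The answer to $\zero\,\widehat j\,\one^i$ starts with the $i$-th bit of block $j$.
Each of these queries extends the previous one by one symbol, so the block can be read in $\bigo(2^j)$ steps.
\item For an erasing tape let $k_j\in[j,2^j]$ maximize $l(k)/k$.
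Put $b_j:=\min\{l(k_j),k_j\}$, $q_j:=\lceil2^j/k_j\rceil$ and $h_j:=q_jb_j\ge\kappa(l,2^j)$.
Cut block $j$ into $q_j$ pieces of length $b_j$.
The answer to $\zero\,\widehat j\,\widehat i\,\one^{k_j}$ starts with the $i$-th piece.
Given $k_j$ and $b_j$, the block can be read in $\bigo(q_jk_j)=\bigo(2^j)$ steps.
\end{itemize}
We have $s\le2^j$ and $\kappa(l,s)\le\kappa(l,2^j)$ whenever $j=\lceil\lb s\rceil$.
So in both cases the entropy is as claimed.

Queries starting with $\one$ provide single bits of data that do not depend on the point.
These are the binary digits of $k_j$ and $b_j$, and the truth value of $n_j\le n$ for $j$ and $n$ given in binary.
Finally, the answer to every query $a$ is filled up with $\one$s to length $l(|a|)$.
The map from points to names is a homeomorphism onto a compact set.
Its inverse is therefore an admissible, complete second-order representation of length $l$.

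Let $m\in\NN$ be an input of length $n$, so that $m+1\le2^n$.
The number $J(n)$ and all $k_j,b_j,n_j$ with $j\le J(n)$ are found in time $\bigo(n)$ plus a polynomial in $J(n)$.
For the $n_j$ use binary search and $\lb(n+2)\le J(n)$.
The machine now compares the first $J(n)$ blocks of the two points.
If the first difference is in block $j$, it shifts $m+1$ to obtain $\lfloor(m+1)2^{2-n_j}\rfloor$ and returns this number.
If there is no difference, then $d(x,y)\le2^{1-n}\le2/(m+1)$ and it returns $1$.
The total time is $\bigo(n+2^{J(n)})=\bigo(t(n))$.
\end{proof}

\section{Construction of optimal representations}\label{sec:con}

Theorem~\ref{thm:opt} builds a space to suit one length.
From now on the space is given, and all lengths in $\Lambda$ are handled at once.

\subsection{Representations from dictionaries}

A \demph{table} is a function $D:\Sigma^*\to\Sigma^*$.
For $l\in\Lambda$ we store $D$ in a string function $[l,D]$ whose answer to $a$ has length exactly $l(|a|)$.
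Consider a query $a=\widehat u\one^j$ with $j\ge1$, and the sequence $\widehat{D(u)}\zero\zero\zero\ldots$
For a persistent tape the answer starts with the $j$-th symbol of this sequence.
For an erasing tape it starts with the first $j$ symbols.
There is room for this because $l\ge\lambda$.
All remaining symbols of all answers are $\one$.
In particular $[l,D](\one^n)=\one^{l(n)}$.

The map $(l,D)\mapsto[l,D]$ is injective and continuous, with continuous inverse.
The first $j\ge1$ symbols of the entry $D(u)$ can be read in $\bigo(|u|+j)$ steps, and the whole entry in $\bigo(|u|+|D(u)|+1)$ steps.
To do so, increase $j$ one by one on a persistent tape, and double it on an erasing tape.
These bounds do not depend on $l$, and they remain valid when $[l,D]$ is a component of a pair.

Put $\eta_n:=2^{-n}/6$ and $\eta'_n:=2^{-n}/7$.
Fix a metric space $(Y,d)$ and the following data:
\begin{itemize}
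\item a \demph{dictionary}, that is, a family $(r_w)_{w\in W}$ of points with $W\subseteq\Sigma^*$;
\item a family $(A_l)_{l\in\Lambda}$ of complete, bounded subsets that satisfies (i) and (g);
\item a function $S:\Lambda\times\omega\to\omega$ that is non-decreasing in $l$ and upper semicontinuous.
\end{itemize}

\begin{definition}\label{def:xi}
For $l\in\Lambda$ let $\xi([l,D]):=x$ if the following hold:
\begin{itemize}
\item[(m)] $x$ is a \underline{m}ember of $A_l$.
\item[(a)] $D$ provides \underline{a}pproximations: for each $n$ the entry $w_n:=D(\zero\one^n)$ lies in $W$ and satisfies $|w_n|\le S(l,n)$ and $d(x,r_{w_n})\le\eta_n$.
\item[(o)] $D$ provides an \underline{o}racle for the dictionary: for $v,w\in W$ and $m\in\NN$ the entry $D(\one\,\widehat v\,\widehat w\,m)$ is an integer $z$ with $|(m+1)d(r_v,r_w)-z|\le2/3$.
\item[(e)] All other entries of $D$ are \underline{e}mpty.
\end{itemize}
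\end{definition}

Let $A_l^*$ be the set of those $x\in A_l$ such that for every $n$ some $w\in W$ satisfies $|w|\le S(l,n)$ and $d(x,r_w)\le\eta'_n$.

\begin{lemma}[Dictionaries]\label{lem:dict}
Assume that every compact subset of $Y$ lies in some $A_l^*$.
Then $\xi$ is an admissible, complete second-order representation, and $A_l^*\subseteq\xi(K_l)\subseteq A_l$ for all $l\in\Lambda$.
On names in $K_l$ and inputs of length $n$, the metric can be computed in
\[ \bigo\big(S(l,n)+n+1+\lb(1+\diam A_l)\big) \]
steps.
\end{lemma}

\begin{proof}
By (a), $\xi$ is single-valued and continuous.
The two inclusions follow from the definition and from (i).
In particular $\xi$ is surjective.
It is second-order by construction.

\emph{The metric.}
On input $m$ of length $n$, read the entries $v$ and $w$ at $\zero\one^n$ from the names of $x$ and $y$.
Return the entry $z$ at $\one\widehat v\widehat wm$ of the first name.
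Since $m+1\le2^n$,
\[ |(m+1)d(x,y)-z|\le2^n\cdot2\eta_n+\tfrac23=1. \]
Both $v$ and $w$ have length at most $S(l,n)$, and $|z|\le2^n\diam A_l+1$.
This gives the running time.

\emph{Completeness.}
Let names $[l_k,D_k]$ of points $x_k$ converge to $\varphi$.
Then $l_k$ converges to some $l\in\Lambda$.
Let $l':=\sup_kl_k$.
For each $u$ the entries $D_k(u)$ take finitely many values, by (o), (e) and the bound $S(l',n)$ in (a).
Passing to a subsequence, we may assume $D_k\to D$, so that $\varphi=[l,D]$.
By (a) the $x_k$ form a Cauchy sequence.
It lies in the complete set $A_{l'}$ and thus has a limit $x$.
By (g), $x\in A_l$.
Conditions (a), (o) and (e) pass to the limit, the bound on $|w_n|$ by upper semicontinuity.
So $\varphi$ is a name of $x$.

\emph{Admissibility.}
The difficulty is to choose the length continuously.
For a finite sequence $\sigma$ of natural numbers, define an open set $G_\sigma\subseteq Y$ as follows.
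A point belongs to $G_\sigma$ if it has an open neighbourhood $U$ such that each compact subset of $U$ lies in $A_l^*$ for some $l\in\Lambda$ extending $\sigma$.
By assumption $G_\sigma=Y$ for the empty sequence.
We claim that
\begin{equation}\label{eq:G}
G_\sigma\subseteq\bigcup_{j\in\omega}G_{\sigma j}.
\end{equation}
Let $U$ witness $x\in G_\sigma$, and suppose that $x$ lies in no $G_{\sigma j}$.
Then for each $j$ there is a compact set $C_j\subseteq U$, inside the $2^{-j}$-ball around $x$, that lies in no $A_l^*$ with $l$ extending $\sigma j$.
The set $\{x\}\cup\bigcup_jC_j$ is a compact subset of $U$.
So it lies in some $A_l^*$ with $l$ extending $\sigma$.
This $l$ extends some $\sigma j$, contrary to the choice of $C_j$.
This proves \eqref{eq:G}.

Now let $\zeta$ be a continuous representation of $Y$.
For every countable open cover $(O_j)$ of $\dom(\zeta)$ there is a locally constant function $\psi\mapsto j(\psi)$ with $\psi\in O_{j(\psi)}$.
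Indeed, refine the cover by a sequence of relatively clopen sets and take the first one that contains $\psi$.
Using this and \eqref{eq:G}, choose locally constant functions $\psi\mapsto l_\psi(0)$, $\psi\mapsto l_\psi(1),\ldots$ in turn, such that $x:=\zeta(\psi)$ lies in $G_\sigma$ for every initial segment $\sigma$ of $l_\psi$.
For each $\psi$ there are then $l_k\in\Lambda$ with $l_k\to l_\psi$ and $x\in A^*_{l_k}$.
Hence $l_\psi\in\Lambda$.
By (g) and upper semicontinuity, $x\in A^*_{l_\psi}$.

For fixed $n$ consider the open sets
\[ O_{n,w}:=\{y: d(y,r_w)<\eta_n,\text{ and }d(y,r_v)>\eta'_n\text{ for all }v\in W\text{ with }|v|<|w|\}. \]
They cover $Y$: given $y$, take a shortest $w$ with $d(y,r_w)\le\eta'_n$.
Choose a locally constant $w_n(\psi)$ with $x\in O_{n,w_n(\psi)}$.
Since $x\in A^*_{l_\psi}$, we have $|w_n(\psi)|\le S(l_\psi,n)$.
Let $D_\psi$ consist of these entries and one fixed choice of the entries in (o) and (e).
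Then $F(\psi):=[l_\psi,D_\psi]$ is continuous and $\zeta=\xi\circ F$.
\end{proof}

\subsection{Separable metric spaces}

We can now prove the converse of the main theorem.

\begin{theorem}[Representing metric spaces]\label{thm:char}
Let $(Y,d)$ be a separable metric space, $(A_l)_{l\in\Lambda}$ a family of subsets and $T$ a time bound.
The following are equivalent:
\begin{enumerate}
\item There is an admissible, complete representation $\xi$ of $Y$ such that $\xi(K_l)=A_l$ for all $l\in\Lambda$ and, for some $c$, the metric is computable in time $\bigo(T(l,n+c))$.
\item The family is an exhaustion, and there are $C,c\in\omega$ such that for all $l\in\Lambda$ and $n,t\in\omega$
\[ \diam A_l\le2^{CT(l,c)}\quad\text{and}\quad\ent\Big(\bigcup_{l'\in\Lambda:\,T(l',n+c)\le t}A_{l'}\Big)(n)\le Ct. \]
\end{enumerate}
If $T$ is time-constructible, they are also equivalent to:
\begin{enumerate}
\item[3.] The family is an exhaustion, and there are $C,c\in\omega$ such that for all $l\in\Lambda$ and $n\in\omega$
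\[ \diam A_l\le2^{CT(l,c)}\quad\text{and}\quad\ent(A_l)(n)\le CT(l,n+c). \]
\end{enumerate}
The representation in 1 can be chosen second-order.
\end{theorem}

\begin{proof}
$1\Rightarrow2$.
The family is an exhaustion by Lemma~\ref{lem:exh}.
The entropy bound follows from the first part of Theorem~\ref{thm:main}.
If the machine halts within $s$ steps on the empty input, its output is less than $2^s$, so the distance is at most $2^s$.
This bounds the diameter.

$2\Rightarrow1$.
Assume $C\ge1$.
For all $n$ and $t$ choose points $r_w$, indexed by the words $w=\one^n\zero v$ with $v\in\Sigma^{Ct}$, whose closed $2^{-n-3}$-balls cover all $A_l$ with $T(l,n+c+3)\le t$.
Together these points form the dictionary.
Let $U_{n,s}$ be the union of the open $\eta'_n$-balls around all $r_w$ with $|w|\le s$.
Let $S(l,n)$ be the least $s$ with $A_l\subseteq U_{n,s}$.
Since $2^{-n-3}<\eta'_n$,
\[ S(l,n)\le n+1+CT(l,n+c+3). \]

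By (i), $S$ is non-decreasing in $l$.
To see that it is upper semicontinuous, let $l_k\to l$.
Suppose that there are points $x_k\in A_{l_k}\setminus U_{n,S(l,n)}$ for infinitely many $k$.
They lie in the compact set $A_{\sup_kl_k}$.
By (g) they accumulate at a point of $A_l\setminus U_{n,S(l,n)}$, but this set is empty.

We have $A_l^*=A_l$, so Lemma~\ref{lem:dict} applies by (s).
It gives $\xi(K_l)=A_l$ and the running time $\bigo(T(l,n+c+3))$.
For $l\notin\Lambda$ the set $K_l$ contains no names.

$2\Rightarrow3$.
Take $t:=T(l,n+c)$.

$3\Rightarrow2$.
Let $N$ compute $T$ within $C_0T(l,n)$ steps.
Fix $n$ and $t$, and put $n':=n+c+1$.
Sort the $l\in\Lambda$ with $T(l,n')\le t$ by the trace of $N$ with oracle $\mathbf 1_l$ and input $\one^{n'}$.
By Lemma~\ref{lem:trace} there are at most $3^{C_0t}$ classes.
The oracle $\mathbf 1_{\max\{l,l'\}}$ lies between $\mathbf 1_l$ and $\mathbf 1_{l'}$.
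So by the same lemma each class is closed under finite maxima.

Let $B$ be the union of the $A_l$ over one class.
By (i), every finite subset of $B$ lies in a single $A_l$ of that class, and $\ent(A_l)(n+1)\le Ct$.
Hence the $2^{-n}$-separated subsets of $B$ have at most $2^{Ct}$ elements, and $\ent(B)(n)\le Ct$.
The union over all classes has entropy at most $(C+2C_0)t$ at $n$.
This is 2 with $c+1$ in place of $c$.
\end{proof}

For compact spaces the optimal time is attained with names of length $\lambda$, even if the entropy is not computable.

\begin{corollary}[Compact spaces]\label{cor:compact}
Every compact metric space $Y$ has an admissible, complete second-order representation of length $\lambda$ such that the metric is computable in time $\bigo(\ent(Y)(n+3)+n+1)$.
For any representation of any length $l$, a running time $T$ of the metric satisfies $T(l,n+1)\ge\frac12\ent(Y)(n)$.
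\end{corollary}

\begin{proof}
Apply the proof of $2\Rightarrow1$ with $A_l:=Y$, the time bound $\ent(Y)(n)+n+1$ and $c=0$.
The lower bound is Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The converse is stated for families because the bounds at different precisions interact.
Give $Y=\prod_{j\ge1}\Sigma^j$ the metric $2^{-j}$, where $j$ is the first differing block.
A closed $2^{-n}$-ball splits into $2^n$ balls of half the radius.
Suppose that the metric is computable in time $\bigo(l(n+2))$ and that $l(k)=k+1$ for $k<N$.
By Theorem~\ref{thm:main}, $\xi(K_l)$ has entropy $\bigo(N)$ at $N-4$, and hence also at $N+1$.
This holds even if $l(N)=\ent(Y)(N-1)$, which has order $N^2$.
So $\xi(K_l)$ cannot always have entropy of order $\min\{T(l,\cdot),\ent(Y)\}$.
In particular, the lower bound for all strictly increasing $l$ stated in \cite[Section 5.1]{SS} does not hold in that generality.
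\end{remark}

For an erasing tape, Theorem~\ref{thm:char} leaves out short names.
The second part of Theorem~\ref{thm:main} shows that some restriction is necessary.
One might hope for a converse with $\kappa$ in place of the linear bound, but this fails.

\begin{proposition}[Short names and erasing tapes]\label{prop:short}
Let the query tape be erasing.
There are metrics $d\le d'\le2d$ on Cantor space, whose entropies differ by at most one, such that:
\begin{itemize}
\item $d$ is computable in time $\bigo(n\lb(n+2)+1)$ for an admissible, complete representation of length $1$;
\item $d'$ requires time $\Omega(n^2)$ for every representation of constant length.
\end{itemize}
\end{proposition}

\begin{proof}
Let $d(x,y):=4^{1-p}$, where $p\ge1$ is the first position at which $x$ and $y$ differ.
The names that return the $i$-th bit of $x$ on the binary query $i$ give the first claim.

For each unordered pair of distinct strings $u,v$ of equal length choose $\delta(u,v)\in\{1,2\}$ uniformly and independently.
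Put $\delta(u,u):=0$.
This is a metric on each $\Sigma^k$.
Writing $x|_k$ for the prefix of length $k$, we obtain a metric
\[ d'(x,y):=3\sum_{k\ge1}4^{-k}\delta(x|_k,y|_k) \]
with $d\le d'\le2d$.
The entropy of $d$ grows by at most one from $n$ to $n+1$, so the two entropies differ by at most one.
The $N$-th partial sum is a multiple of $3\cdot4^{-N}$, and the remainder lies in $[0,2\cdot4^{-N}]$.
Hence a $4^{-N-1}$-approximation to $d'(x,y)$ determines $\delta(x|_k,y|_k)$ for all $k\le N$.

Fix a machine $M$ and a constant length $b$.
For $q\ge1$ consider the $4^q$ points $x_u:=u\zero\zero\ldots$ with $u\in\Sigma^{2q}$, and their $R:=\binom{4^q}2$ pairs.
The values $\delta(x_u|_k,x_v|_k)$ with $2q<k\le4q$ form an array of $2qR$ independent fair bits.
Correct outputs for all pairs on the input $\one^{8q+2}$ determine this array.

We count the arrays that $M$ can produce within $q^2/(2b+2)$ steps per pair, from any names of length $b$.
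There are at most $2^{(b+1)8^q}$ ways to fix the answers of the $4^q$ names to all queries shorter than $q$.
A run makes at most $q/(2b+2)$ other queries, each with at most $2^{2b+2}$ possible answers.
This leaves at most $2^q$ outputs for each pair.
So the random array is among those produced with probability at most $2^{(b+1)8^q-qR}$.

These probabilities are summable over $q$.
By the Borel--Cantelli lemma, almost surely $M$ needs more than $q^2/(2b+2)$ steps for all large $q$, for any representation of length $b$ on which it is correct.
There are only countably many pairs $(M,b)$, so one choice of $\delta$ works for all of them.
\end{proof}

\subsection{Separable Banach spaces}

In an infinite dimensional normed space there is room at every scale, and the linear bound can be attained for all lengths.
The construction in \cite[Section 5.2]{SS}, modelled on the approximation sets of Lorentz \cite{Lor}, encodes coordinates.
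Its lower bound assumes a Schauder basis.
We encode formal linear expressions instead.
Call $f:\omega\to\omega$ \demph{superadditive} if $f(a+b)\ge f(a)+f(b)$ for all $a,b$.

\begin{theorem}[Representing Banach spaces]\label{thm:banach}
Let $X$ be an infinite dimensional separable Banach space.
Let $T$ be an upper semicontinuous time bound with $T(l,n)>l(n)+n$.
Then $X$ has an admissible, complete second-order representation $\xi$ with the following properties.
\begin{enumerate}
\item The norm and the metric are computable in time $\bigo(T)$.
\item There is a constant $C$ such that for all $l\in\Lambda$ and $n\in\omega$
\[ T(l,n)\le\ent(\xi(K_l))(n+4)\le CT(l,n+5). \]
\item Suppose that $T=f\circ P$, where $f$ is superadditive and $P$ is a time-constructible time bound with $P(l,n)>l(n)+n$.
Then addition is computable in time $\bigo(P(l,n+1))$ and scalar multiplication in time $\bigo(P(l,n+l(0)+2))$.
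\end{enumerate}
\end{theorem}

With $f$ the identity, the third part applies to every time-constructible $T$ as above.
With $P(l,n)=l(n)+n+1$, addition takes time $\bigo(l(n+1)+n+1)$, however fast $f$ grows.

\begin{proof}
Choose vectors $e_v$ for the non-empty strings $v$ as follows.
The $e_{\one v}$ are dense in $X$.
The $e_{\zero v}$ have norm less than $1$ and pairwise distance greater than $1/2$, which is possible by Riesz's lemma.
Define the set $W$ of \emph{terms} and their values recursively, for $k\in\omega$, integers $z$ and terms $w,w'$:
\[ r_{\zero\zero}:=0,\qquad r_{\zero\one\widehat v}:=e_v,\qquad r_{\one\zero ww'}:=r_w+r_{w'},\qquad r_{\one\one\,\one^k\zero\,\widehat z\,w}:=z2^{-k}r_w. \]
This is a prefix notation, so every term can be parsed in only one way.

Let $A_l$ be the closed ball of radius $2^{l(0)}$ around $0$, and let $S:=15T$.
For each $n$, a compact set is covered by the $\eta'_n$-balls around finitely many $r_w$.
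Since $S(l,n)\ge l(n)$, it lies in $A_l^*$ for a sufficiently large $l$.
Thus Lemma~\ref{lem:dict} provides $\xi$ and the running time of the metric.
The norm is computed in the same way, with $\zero\zero$ as the second term.

The upper bound in 2 is Theorem~\ref{thm:main}.
For the lower bound consider the points $x_v:=2^{-n-2}e_{\zero v}$ with $|v|=T(l,n)$.
For $k<n$ we have $\|x_v\|\le2^{-k-3}\le\eta'_k$, so the term $\zero\zero$ approximates $x_v$ well enough.
For $k\ge n$ use the exact term $\one\one\,\one^{n+2}\zero\,\widehat\one\,\zero\one\,\widehat{\zero v}$.
Its length is $2|v|+n+13\le S(l,k)$.
Hence $x_v\in A_l^*\subseteq\xi(K_l)$.
These $2^{T(l,n)}$ points are $2^{-n-3}$-separated, which proves the lower bound.

For 3 note that $f$ is non-decreasing and that, for all $E,s\in\omega$,
\begin{equation}\label{eq:grow}
l'(n)\ge E\cdot P(l,n+s)\quad\Longrightarrow\quad T(l',n)\ge f(l'(n))\ge E\cdot T(l,n+s).
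\end{equation}
Both operations produce a name $[l',D']$.
We specify $l'$ and the entries $w_n=D'(\zero\one^n)$.
All other entries are copied from the first vector argument.

\emph{Addition.}
Given names $[l_1,D_1]$ of $x$ and $[l_2,D_2]$ of $y$, put
\[ l'(n):=3\max_iP(l_i,n+1),\qquad w_n:=\one\zero\,D_1(\zero\one^{n+1})\,D_2(\zero\one^{n+1}). \]
The error is at most $2\eta_{n+1}=\eta_n$.
By \eqref{eq:grow}, $|w_n|\le2+30\max_iT(l_i,n+1)\le S(l',n)$.
Moreover $l'\in\Lambda$ and $\|x+y\|\le2^{l'(0)}$.

\emph{Scalar multiplication.}
Let $\psi$ be a name of $\alpha\in\mathbb R$ and $[l_1,D_1]$ a name of $x$.
Put $s:=\max\{l_1(0),|\psi|(0)\}$, so that $|\alpha|\le2^s$ and $\|x\|\le2^s$.
With $k:=n+s+4$ and $z:=\psi(\one^k)$ put
\[ l'(n):=2P(l_1,n+s+2),\qquad w_n:=\one\one\,\one^k\zero\,\widehat z\,D_1(\zero\one^{n+s+2}). \]
We have $|\alpha-z2^{-k}|\le2^{-k}$ and $|z2^{-k}|\le2^{s+1}$.
So the error is at most
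\[ 2^{s-k}+2^{s+1}\eta_{n+s+2}=2^{-n-4}+\eta_n/2\le\eta_n. \]
The numeral $z$ has at most $s+k+3$ symbols.
By \eqref{eq:grow},
\[ |w_n|\le3n+5s+22+15T(l_1,n+s+2)\le30T(l_1,n+s+2)\le S(l',n). \]
Moreover $l'\in\Lambda$ and $\|\alpha x\|\le2^{2s}\le2^{l'(0)}$.

\emph{Running times.}
A query of length $q$ to $[l',D']$ concerns at most the first $q$ symbols of an entry whose address has length at most $q$.
These symbols are assembled from prefixes of the given entries.
This takes $\bigo(q+1)$ steps for addition and $\bigo(q+s+1)$ steps for scalar multiplication.
It remains to fill up the answer to length $l'(q)$, which requires values of $P(l_i,\cdot)$.
On a query $\one^j$, the track of $[l_i,D_i]$ in the paired oracle shows exactly $l_i(j)+1$ ones, followed by zeros or blanks.
So the machine for $P$ with oracle $\mathbf 1_{l_i}$ can be simulated with constant slowdown.
If both arguments lie in $K_l$, then $l_i\le l$ and $s\le l(0)$.
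The stated bounds follow.
\end{proof}

\begin{remark}
Unlike the statement in \cite{SS}, the third part has a hypothesis on $T$, and linear-time addition does require one.
Suppose that addition takes time $\bigo(l(n+1)+n+1)$ and let $l\in\Lambda$ be linear.
Repeated doubling gives $2^j\xi(K_l)\subseteq\xi(K_{l'})$ for a linear $l'$ depending on $j$.
Hence $\ent(\xi(K_l))(n+j)\le\ent(\xi(K_{l'}))(n)$.
For $T(l,n)=l(n)+2^{2^n}$ and large $j$ this contradicts the second part, whatever constant shifts are allowed there.
\end{remark}

\subsection{Computability issues}

In a computable metric space the distances between the points of a given dense sequence are uniformly computable.
In a computable Banach space the vector operations are computable as well.
A representation is \demph{computably admissible} if it is computably equivalent to the Cauchy representation.
It is \demph{computably complete} if some machine halts on exactly those oracles that are not names.
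A compact computable metric space is \demph{computably compact} if from $n$ one can compute finitely many points of the dense sequence whose closed $2^{-n}$-balls cover it \cite{DM}.

In \cite[Section 5.3]{SS} computable completeness is derived from a computable Schauder basis or from a computable uniformly dense sequence.
For Banach spaces no such assumption is needed.
For compact spaces the exact assumption is computable compactness.
The qualitative connection between computable compactness and representations is known, see \cite[Proposition 4.1]{BBP}; the point here is the running time.

\begin{theorem}[Effective versions]\label{thm:eff}
\leavevmode
\begin{enumerate}
\item If $X$ is a computable Banach space and $T$ is computable, the representation in Theorem~\ref{thm:banach} can be chosen computably admissible and computably complete.
\item A compact computable metric space $Y$ has a computably admissible, computably complete representation with a computable length if and only if it is computably compact.
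In this case it has one of length $\lambda$ for which the metric is computable in time $\bigo(\ent(Y)(n+6)+n+1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the Banach case the $e_{\zero v}$ are subject only to strict inequalities.
They can be found one after the other by searching the dense sequence.
So the dictionary is computable.

If $Y$ is computably compact, compute a finite set whose $2^{-n-4}$-balls cover $Y$, and go through its points.
Keep a point if its distance to all points kept so far is verified to exceed $2^{-n-5}$.
Drop it if one of these distances is first verified to be less than $2^{-n-4}$.
The resulting set $N_n$ has at most $2^{\ent(Y)(n+6)}$ elements, and its $2^{-n-3}$-balls cover $Y$.
Index it, with repetitions, by the words $\one^n\zero v$ with $|v|=\lceil\lb\#N_n\rceil$.
Let $S(l,n)$ be the length of these words and $A_l:=Y$.
Lemma~\ref{lem:dict} gives the length and the running time.

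In both cases (a) yields a computable translation to the Cauchy representation.
Conversely, given a Cauchy name of $x$, search for words $w_n$ with $d(x,r_{w_n})<\eta_n$.
In the compact case search among the words for $N_n$ and take $l=\lambda$.
In the Banach case compute an $l\in\Lambda$ with $\|x\|\le2^{l(0)}$ and $l(n)\ge|w_n|$ for all $n$.
Entries as in (o) are computable because $2/3>1/2$.

To recognize that $\varphi$ is not a name, put $l(n):=|\varphi(\one^n)|$ and dovetail the following tests.
Reject if $l\notin\Lambda$.
Each entry of the table of a name has a length bound computable from $l$, so either decode $D(u)$ or reject.
Reject if $\varphi\ne[l,D]$, if (o) or (e) fails, or if some $w_n$ lies outside $W$ or is too long.
By completeness of the space, a point $x$ as in (a) and (m) exists if and only if
\[ d(r_{w_n},r_{w_k})\le\eta_n+\eta_k\quad\text{for all }n,k \]
and, in the Banach case, $\|r_{w_n}\|\le2^{l(0)}+\eta_n$ for all $n$.
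Any violation of these inequalities is eventually detected.

Finally, let $\xi$ be a computably admissible, computably complete representation of $Y$ with computable length $l$.
Fix $n$.
On each $\varphi\in K_l$, finitely many queries lead either to rejection or to an output of the translation to the Cauchy representation at precision $2^{-n}$.
As $K_l$ is compact and $l$ is computable, exhaustive search finds finitely many such computations that cover $K_l$.
The $2^{-n}$-balls around the points they output cover $Y$.
\end{proof}

A uniformly dense sequence in the sense of \cite{SS} has, in particular, the covering property: the closed $2^{-n}$-balls around its first $2^{\ent(Y)(n)+\lceil\lb(n+1)\rceil}$ members cover $Y$.
The conclusion of \cite{SS} asks whether such a sequence can be constructed computably, given for instance a bound on the entropy.
A standard example of a space that is compact but not computably compact shows that it cannot.

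\begin{example}[No computable uniformly dense sequence]
Let $\alpha\in(\frac12,1)$ be a non-computable limit of a computable increasing sequence of rationals.
Then $Y=[0,\alpha]$, with an enumeration of its rational points, is a compact computable metric space.
Its entropy is the computable function $\max\{n-1,0\}$.
Suppose that a sequence with the covering property had uniformly computable distances.
The diameter of its first $2^{n+\lceil\lb(n+1)\rceil}$ members would approximate $\alpha$ within $2^{1-n}$, and $\alpha$ would be computable.
For the same reason $Y$ is not computably compact.
\end{example}

\section{Conclusion}

Up to a constant factor and a constant shift in precision, the time needed for the metric is determined by the entropy and the diameter of the sets of points with short names, together with the time to write the result.
With a persistent query tape this holds for all positive lengths.
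With an erasing tape it holds for lengths $l(k)\ge k$.
For shorter names $\kappa$ is the optimal bound, and already for constant lengths no description by entropy alone exists.

We have not tried to optimize the constant factors or the shifts in Section~\ref{sec:con}.
As in \cite{SS}, our names carry an oracle for the distances within a countable set.
The results therefore describe the cost imposed by the metric structure.
They do not assert that particular points have names that are quickly computable.

\end{document}
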